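\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Prob{\mathbb{P}}
\newcommand\ind{\operatorname{ind}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\begin{document}

\title[A parity argument for colour-biased Hamilton cycles]{A parity argument for colour-biased Hamilton cycles in randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-vertex graph with $\delta(G)\geq (r+1)n/2r$, and let $1\ll m\leq n$. Chen, Cheng and Yan proved that, with high probability, every $r$-colouring of the edges of $G\cup G(n,m)$ admits a Hamilton cycle with $n/r+\Omega(m)$ edges of one colour, and that the order $m$ is best possible.

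We give a short proof of this theorem. One identity for triangles, read modulo $2$, replaces the structural case analysis of earlier arguments, and the random edges serve only to lower the independence number. The same idea with pentagons shows that $O(n)$ random edges force linear colour bias in every graph of linear minimum degree, which is another theorem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

When the edges of an $n$-vertex graph are coloured with $r\geq2$ colours, each Hamilton cycle uses some colour at least $n/r$ times, and the colour bias problem asks how far this trivial bound can be exceeded. The \emph{colour bias} of a Hamilton cycle is the number of its edges in its most frequent colour, minus $n/r$. For a Hamiltonian graph $G$ we put
$$h_r(G)=\min_{\chi}\,\max_{H}\,\{\textup{colour bias of $H$ under $\chi$}\},$$
where $\chi$ runs over the $r$-colourings of $E(G)$ and $H$ over the Hamilton cycles of $G$.

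Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} found the minimum degree that forces linear bias when $r=2$. For general $r$ the threshold is $(r+1)n/2r$, as was shown by Freschi, Hyde, Lada and Treglown~\cite{FHLT} and independently by Gishboliner, Krivelevich and Michaeli~\cite{GKM2}. Random graphs are treated in~\cite{GKM}, and further bounds for both dense and random graphs appear in~\cite{BCL}.

Our subject is the \emph{randomly perturbed graph} $G\cup G(n,m)$ of Bohman, Frieze and Martin~\cite{BFM}, in which a uniformly random $m$-edge graph on $V(G)$ is added to a fixed graph $G$. The main result of Chen, Cheng and Yan~\cite[Theorem~1.6]{CCY} determines the effect of the random edges when $\delta(G)$ lies exactly at the threshold. Implied constants may depend on $r$ and $\alpha$.

\begin{theorem}[Chen, Cheng and Yan]\label{thm:main}
Fix $r\geq2$ and put $\alpha=(r+1)/2r$. If $1\ll m\leq n$ and $G$ is an $n$-vertex graph with $\delta(G)\geq\alpha n$, then with high probability
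$$h_r\big(G\cup G(n,m)\big)=\Omega(m).$$
On the other hand, for each $m$ there is an $n$-vertex graph $G$ with $\delta(G)\geq\alpha n$ for which $h_r\big(G\cup G(n,m)\big)=O(m)$, whatever the random edges are.
\end{theorem}

The proof in~\cite{CCY} first locates a large, almost monochromatic set in $G$. This takes a nearly monochromatic cycle, two sets of exceptional vertices and two types of bowties. The random edges are then handled by an analysis of the nearly independent sets of $G$, together with the Kim--Vu inequality. Chen, Rong and Xu~\cite{CRX} later obtained a stronger structural theorem more directly, for minimum degree slightly above $n/2$. They list the colourings of a bowtie that create no bias, sort the vertices into three types, and determine which types can be adjacent, with a separate outcome for $r=3$.

The purpose of this paper is to prove Theorem~\ref{thm:main} without any such classification. Write $\ind(F)$ for the independence number of a graph $F$. We apply the following criterion to the whole perturbed graph.

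\begin{proposition}\label{prop:ind}
Let $r\geq2$ and $k\geq1$ be integers, and let $F$ be an $n$-vertex graph with
$$\delta(F)\geq \frac n2+6k\qquad\textup{and}\qquad \ind(F)\leq\frac{r-1}{2r}\cdot n-6k.$$
Then $h_r(F)\geq k/r$.
\end{proposition}

Up to constants depending on $r$, this statement can also be read off from the stability theorems of~\cite{CRX}, so what is new is its proof. Inserting a vertex $v$ into an edge of a cycle changes the colour counts by a vector in $\Z^r$. If many vertices can be inserted in two ways with different vectors, then we can steer a Hamilton cycle towards one colour. Otherwise, after a few vertices are deleted, the vector depends only on $v$; call it $w(v)$. The key point is that $w(u)+w(v)$ is then twice the indicator vector of the colour of $uv$, for every edge $uv$. Hence some coordinate of $w$ is odd at every vertex, and its sign splits the graph into an independent set and a monochromatic set. As the independent set is small, every Hamilton cycle is biased. It then remains only to see that $m$ random edges push the independence number $\Omega(m)$ below $(r-1)n/2r$. The only results quoted are a classical theorem of P\'osa and the inequalities of Chernoff and Markov.

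The insertion gains and their use with P\'osa's theorem come from~\cite{FHLT}, which builds on~\cite{BCJP}, and a maximal family of such switches is also deleted in~\cite{CRX}. Vertex weights arising from the absence of switches appear, in a hypergraph setting, in work of Sun~\cite[Lemma~3.4]{S}. Our contribution consists of the identity~\eqref{eq:triangle} with its parity consequence (Lemma~\ref{lem:parity}), and the treatment of the random edges (Lemma~\ref{lem:random}).

With pentagons in place of triangles, the argument also gives the other theorem of Chen, Cheng and Yan~\cite[Theorem~1.4]{CCY}. Their proof relies on the almost monochromatic paths found in~\cite{GKM}, which we do not need.

\begin{theorem}[Chen, Cheng and Yan]\label{thm:linear}
For all $r\geq2$ and $\alpha>0$ there is a constant $C$ such that, for every $n$-vertex graph $G$ with $\delta(G)\geq\alpha n$, with high probability
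$$h_r\big(G\cup G(n,Cn)\big)=\Omega(n).$$
\end{theorem}

Section~\ref{sec:upper} recalls the construction for the upper bound in Theorem~\ref{thm:main}, and Section~\ref{sec:critical} contains the entire proof of the lower bound. Section~\ref{sec:linear}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:linear}.

\medskip

\section{Upper bound: the standard construction}\label{sec:upper}

The second assertion of Theorem~\ref{thm:main} comes from an example in~\cite{FHLT}, as it does in~\cite{CCY}, where $n$ is taken to be divisible by $2r$. We include the short verification.

\begin{lemma}\label{lem:upper}
Let $r\geq2$ and $n\geq4$. There is an $n$-vertex graph $G$ with $\delta(G)\geq(r+1)n/2r$ such that $h_r(G\cup R)\leq e(R)+2$ for every graph $R$ on $V(G)$. If $2r\mid n$, then $h_r(G\cup R)\leq e(R)$.
\end{lemma}

\begin{proof}
Fix a set $A$ of $\lfloor (r-1)n/2r\rfloor$ vertices, and let $G$ consist of all pairs not contained in $A$, so that $\delta(G)=n-|A|$. Split $A$ into sets $A_1,\dots,A_{r-1}$ of size at most $\lceil n/2r\rceil$. Give an edge of $G\cup R$ the least colour $i$ for which it meets $A_i$, or colour $r$ if it misses $A$.

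A Hamilton cycle $H$ has at most $2|A_i|\leq n/r+2$ edges of each colour $i<r$. Exactly $2|A|-e(H[A])$ of its edges meet $A$, and $e(H[A])\leq e(R)$. So colour $r$ appears at most
$$n-2|A|+e(R)\leq n/r+e(R)+2$$
times. If $2r\mid n$ there is no rounding, and both terms $+2$ disappear.
\end{proof}

\medskip

\section{$m$ random edges give $\Omega(m)$ colour bias}\label{sec:critical}

The lower bound in Theorem~\ref{thm:main} will be proved in the following explicit form.

\begin{theorem}\label{thm:precise}
Let $r\geq2$, let $n$ be sufficiently large, and let $600\leq m\leq n$. If $G$ is an $n$-vertex graph with $\delta(G)\geq(r+1)n/2r$, then with probability at least $1-6e^{-m/400}$,
$$h_r\big(G\cup G(n,m)\big)\geq\frac1r\left\lfloor\min\Big\{\frac{m}{600},\,\frac{n}{12r}\Big\}\right\rfloor.$$
\end{theorem}

Since $m\leq n$, the right-hand side is $\Omega(m)$. For $m\leq n/r$ it equals $\lfloor m/600\rfloor/r$, so the bound $2^{-20}m/r$ of~\cite[Theorem~4.1]{CCY} follows as well.

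From now on we identify the $r$ colours with the standard basis vectors of $\Z^r$. Thus $\chi(e)\in\Z^r$ for each edge $e$, and the coordinates of $\chi(H):=\sum_{e\in E(H)}\chi(e)$ count the edges of $H$ in each colour.

\subsection{A parity lemma}

All the structure that we need is supplied by the next lemma.

\begin{lemma}\label{lem:parity}
Let $F$ be a connected graph with an $r$-edge-colouring $\chi$. Suppose that each vertex $v$ carries a vector $w(v)\in\Z^r$ with coordinate sum $1$, and that
\begin{equation}\label{eq:weights}
w(u)+w(v)=2\chi(uv)\qquad\textup{for every }uv\in E(F).
\end{equation}
Then $F$ has an independent set $A$ such that all edges of $F-A$ have the same colour.
\end{lemma}

\begin{proof}
By~\eqref{eq:weights} and connectivity, all the vectors $w(v)$ are congruent modulo $2$. Their coordinate sum is odd, so there is a colour $c$ such that the coordinate $w_c(v)$ is odd, and hence non-zero, for every $v$. Put $A=\{v: w_c(v)<0\}$. For an edge $uv$, the sum $w_c(u)+w_c(v)$ is $2$ if $uv$ has colour $c$, and $0$ otherwise. This sum would be negative for an edge inside $A$, so $A$ is independent. It is positive for an edge of $F-A$, so every such edge has colour $c$.
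\end{proof}

\subsection{Proof of Proposition~\ref{prop:ind}}

Let $vxy$ be a triangle. If a cycle contains $xy$ but not $v$, we may \emph{insert} $v$ into $xy$, that is, replace $xy$ by the path $xvy$. The colour vector of the cycle then changes by the \emph{gain}
$$g(v,xy):=\chi(vx)+\chi(vy)-\chi(xy).$$
Every gain has coordinate sum $1$. Moreover, for any triangle $uvx$ we have
\begin{equation}\label{eq:triangle}
g(u,vx)+g(v,ux)=2\chi(uv),
\end{equation}
because the terms $\chi(ux)$ and $\chi(vx)$ cancel.

\begin{definition}
A \emph{switch} consists of a vertex $v$, called its \emph{centre}, and two edges $e,e'$ inside $N(v)$ with $g(v,e)\neq g(v,e')$. The edges $e$ and $e'$ are allowed to share a vertex.
\end{definition}

The following averaging step turns switches into bias.

\begin{observation}\label{obs:average}
Let $z\in\Z^r$ have coordinate sum $n$, and let $d_1,\dots,d_k\in\Z^r$ be non-zero vectors with coordinate sum $0$. Then, for some $I\subset[k]$, the vector $z+\sum_{i\in I}d_i$ has a coordinate that is at least $(n+k)/r$.
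\end{observation}

\begin{proof}
Let $I_c$ be the set of $i$ for which the $c$-th coordinate of $d_i$ is positive. Each $i$ lies in some $I_c$, so $\sum_c(z_c+|I_c|)\geq n+k$. Take $I=I_c$, where $c$ maximizes $z_c+|I_c|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
Fix an $r$-colouring $\chi$ of $E(F)$.

Suppose first that there are $k$ vertex-disjoint switches $(v_i,e_i,e_i')$, and let $Z$ be the set of their centres. P\'osa's theorem~\cite{P} says that in a graph with $N\geq3$ vertices and minimum degree at least $(N+\ell)/2$, any union of vertex-disjoint paths with $\ell\geq0$ edges in total extends to a Hamilton cycle. The $2k$ edges $e_i,e_i'$ form such a union in $F-Z$, and $\delta(F-Z)\geq n/2+5k$, so some Hamilton cycle of $F-Z$ contains all of them. Inserting each $v_i$ into $e_i$ gives a Hamilton cycle $H$ of $F$. For any $I\subset[k]$ we may instead insert $v_i$ into $e_i'$ for all $i\in I$, which gives a Hamilton cycle with colour vector
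$$\chi(H)+\sum_{i\in I}\big(g(v_i,e_i')-g(v_i,e_i)\big).$$
By Observation~\ref{obs:average}, one of these cycles has colour bias at least $k/r$.

Otherwise, let $S$ be the vertex set of a maximal family of vertex-disjoint switches. Then $|S|\leq5k$, and $F':=F-S$ contains no switch. Any two vertices of $F$ have at least $12k>|S|$ common neighbours, so $F'$ is connected, and each vertex and each edge of $F'$ lies in a triangle of $F'$. As there is no switch, the gain $g(v,xy)$ takes the same value $w(v)$ for all triangles $vxy$ of $F'$ through a given vertex $v$. Now~\eqref{eq:triangle} shows that $w$ satisfies~\eqref{eq:weights} on $F'$. By Lemma~\ref{lem:parity}, there is an independent set $A$ such that $F'-A$ is monochromatic.

Take any Hamilton cycle of $F$; one exists by the case $\ell=0$ of P\'osa's theorem. At most $2|A|+2|S|$ of its edges meet $A\cup S$, so at least
$$n-2\ind(F)-10k\geq n/r+2k$$
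of them lie in $F'-A$, and these all have the same colour.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:precise}}

It remains to bound the independence number of the perturbed graph. An independent set lies in the non-neighbourhood of \emph{each} of its vertices, so it is enough to find a random matching in \emph{most} non-neighbourhoods. This spares us a union bound, which matters when $m$ grows slowly.

\begin{lemma}\label{lem:random}
Let $G$, $n$ and $m$ be as in Theorem~\ref{thm:precise}, and let $R\sim G(n,m)$. With probability at least $1-6e^{-m/400}$,
$$\ind(G\cup R)\leq\frac{r-1}{2r}\cdot n-\frac m{100}.$$
\end{lemma}

\begin{proof}
Put $a=\lfloor(r-1)n/2r\rfloor\geq n/5$. For each vertex $v$, fix a set $W_v\supset V(G)\setminus N_G(v)$ of size $a$. Call $v$ \emph{bad} if $R[W_v]$ has no matching with at least $m/100$ edges.

Fix $v$, reveal the edges of $R$ one at a time in random order, and build a matching in $W_v$ greedily. While it has fewer than $m/100$ edges, at least $n/5-m/50>n/6$ vertices of $W_v$ are uncovered, and no edge between two of them has been revealed. The next edge therefore enlarges the matching with conditional probability at least $\binom{n/6}{2}/\binom n2\geq1/50$. By Chernoff's inequality,
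$$\Prob(v\textup{ is bad})\leq\Prob\big(\operatorname{Bin}(m,1/50)<m/100\big)\leq e^{-m/400}.$$
By Markov's inequality, with probability at least $1-6e^{-m/400}$ there are fewer than $n/6$ bad vertices.

Assume this, and let $A$ be an independent set of $G\cup R$. If all its vertices are bad, then $|A|<n/6\leq a-m/100$. If some $v\in A$ is not bad, then $A\subset W_v$, and $A$ misses an end of each of at least $m/100$ disjoint edges in $W_v$. So again $|A|\leq a-m/100$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $F=G\cup G(n,m)$ and $k=\lfloor\min\{m/600,\,n/12r\}\rfloor$. Then $\delta(F)\geq n/2+n/2r\geq n/2+6k$. By Lemma~\ref{lem:random}, we have $\ind(F)\leq(r-1)n/2r-6k$ with the stated probability, and in that case Proposition~\ref{prop:ind} gives $h_r(F)\geq k/r$.
\end{proof}

Together with Lemma~\ref{lem:upper}, this completes the proof of Theorem~\ref{thm:main}.

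\medskip

\section{Colour bias at any linear minimum degree}\label{sec:linear}

Below minimum degree $n/2$ an edge need not lie in a triangle, but after $O(n)$ random edges are added, every edge lies in a pentagon. Call a graph \emph{$k$-joined} if every two disjoint sets of $k$ vertices have an edge between them. Theorem~\ref{thm:linear} will follow from an analogue of Proposition~\ref{prop:ind}.

\begin{proposition}\label{prop:joined}
Let $r\geq2$ and $k\geq1$ be integers. Every $k$-joined graph $F$ with $\delta(F)\geq100k$ satisfies $h_r(F)\geq k/r$.
\end{proposition}

In place of P\'osa's theorem we use that of Chv\'atal and Erd\H{o}s~\cite{CE}: in an $s$-connected graph with no independent set of size $s$, any two vertices are the ends of a Hamilton path. The way in which a vertex is inserted along an odd cycle is a standard absorbing device; see for instance~\cite{M}.

\begin{proof}[Proof of Proposition~\ref{prop:joined}]
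Let $n=v(F)$, and note that $n>100k$ and $\ind(F)<2k$. We also have the following property.
\begin{itemize}
\item[$(*)$] If $|T|\leq90k$, then any two vertices $u\neq v$ are joined by a path of length $3$, and by a path of length $4$, with no inner vertex in $T$.
\end{itemize}
For length $3$, choose disjoint $k$-subsets of $N(u)$ and $N(v)$ avoiding $T\cup\{u,v\}$, and take an edge between them. For length $4$, first step from $u$ to a neighbour outside $T\cup\{v\}$, and argue in the same way while also avoiding $u$. By $(*)$, the graph $F-T$ is $2k$-connected whenever $|T|\leq17k$, so it has a Hamilton path between any two of its vertices. In particular $F$ is Hamiltonian.

Fix an $r$-colouring $\chi$. For a pentagon $Q=vx_1x_2x_3x_4$, define
$$g(v,Q):=\chi(vx_1)-\chi(x_1x_2)+\chi(x_2x_3)-\chi(x_3x_4)+\chi(x_4v).$$
This vector has coordinate sum $1$, and $g(u,Q)+g(v,Q)=2\chi(uv)$ for every edge $uv$ of $Q$. In this proof a \emph{switch} with centre $v$ is a pair of pentagons $Q,Q'$ that meet exactly in $v$ and satisfy $g(v,Q)\neq g(v,Q')$.

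Suppose that there are $k$ vertex-disjoint switches, and let $Z$ be the set of their centres. For each of their $2k$ pentagons $Q=vx_1x_2x_3x_4$, where $v$ is the centre, use $(*)$ to find a path $x_2yy'x_4$ with new inner vertices, and put $P_Q=x_1x_2yy'x_4x_3$. Replacing $P_Q$ by $x_1vx_4y'yx_2x_3$ inserts $v$, keeps the ends, and changes the colour vector by $g(v,Q)$. Join the paths $P_Q$ into a single path $L$ by $2k-1$ further paths of length $3$ with new inner vertices. At most $9k+4k+4k=17k$ vertices are used altogether. So after deleting $Z$ and the inner vertices of $L$ we can find a Hamilton path between the ends of $L$, and this closes $L$ into a Hamilton cycle of $F-Z$. Each centre can now be inserted, independently of the others, in two ways with different gains. As before, Observation~\ref{obs:average} yields a Hamilton cycle of $F$ with colour bias at least $k/r$.

Otherwise there is a set $S$ of at most $9k$ vertices such that $F':=F-S$ has no switch. By $(*)$, the graph $F'$ is connected, and each of its edges lies in a pentagon of $F'$. Let $Q$ and $Q'$ be pentagons of $F'$ through $v$. Put $T=S\cup V(Q)\cup V(Q')$, and apply $(*)$ to $v$ and a neighbour of $v$ outside $T$. This gives a pentagon $Q''$ of $F'$ meeting each of $Q$ and $Q'$ exactly in $v$, whence $g(v,Q)=g(v,Q'')=g(v,Q')$. Thus $w(v):=g(v,Q)$ is well defined, and it satisfies~\eqref{eq:weights} on $F'$. Lemma~\ref{lem:parity} gives an independent set $A$ with $F'-A$ monochromatic. Every Hamilton cycle of $F$ therefore has at least $n-2|A|-2|S|\geq n-22k\geq n/2+k$ edges of one colour.
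\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $k=\lfloor\alpha n/100\rfloor$ and $C=\lceil10^4/\alpha^2\rceil$. The probability that $G(n,Cn)$ fails to be $k$-joined is at most
$$4^n\bigg(1-\frac{k^2}{\binom n2}\bigg)^{Cn}\leq4^ne^{-(2-o(1))n}=o(1).$$
Hence, by Proposition~\ref{prop:joined}, with high probability $h_r\big(G\cup G(n,Cn)\big)\geq k/r=\Omega(n)$.
\end{proof}

The implied constant obtained in this last proof depends on $\alpha$, whereas the method of~\cite[Section~3]{CCY} gives one depending only on $r$. There is no such loss in Theorem~\ref{thm:main}.

\end{document}
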